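\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{thmIV}{Theorem IV}
\newtheorem*{key}{Key Lemma}
\newtheorem*{flem}{Fundamental Lemma}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{add}{Addendum}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{example}[lem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\unit}{\mathrm{unit}}
\newcommand{\df}[1]{\textit{\textbf{#1}}}

\begin{document}
\title{Contact Orders and Equisingularity in $\R^2$ and in $\R^n$}
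\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When can an analytic family $f_t:(\R^n,0)\to(\R,0)$ be trivialized without changing the contact orders of arcs? Koike \cite{Ko} showed that blow-analytic triviality is not enough. For $n=2$, Kuo and Paunescu \cite{KP} obtained such a trivialization when all infinitesimal critical points are stable.

Theorem I removes the hypothesis on critical points. It gives a numerical criterion, and shows that a trivialization analytic on arcs exists as soon as the members of the family are equivalent one at a time.

Theorem II treats the same families as functions on $\R^n$, $n\geq3$. Here the critical values must be rigid to an explicit finite order. This is also the exact criterion for bi-Lipschitz triviality in the plane.

The reason is Theorem III: a subanalytic homeomorphism of $\R^n$ which preserves contact orders is bi-Lipschitz outside finitely many directions. Finally, by Theorem IV, for every $n\geq3$ the equivalence has continuous moduli. This holds for isolated singularities, without subanalyticity, and even if only contact orders close to $1$ are to be preserved.
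\end{abstract}

\maketitle

\section{Results.}\label{results}

An \textit{arc} in $\R^n$ is the image germ of a non-constant analytic map $[0,\eps)\to\R^n$, $0\mapsto0$. Parameterized by the distance $r$ to the origin, it is a convergent fractional power series $\alpha(r)$. The \df{contact order} $\CO(\alpha,\beta)$ is the order in $r$ of $|\alpha(r)-\beta(r)|$.

A homeomorphism germ $\eta$ of $(\R^n,0)$ is \df{contact preserving} if $\eta$ and $\eta^{-1}$ carry arcs to arcs, and $\CO(\eta\alpha,\eta\beta)=\CO(\alpha,\beta)$ for all $\alpha,\beta$. No other regularity is assumed. Subanalytic bi-Lipschitz homeomorphisms are examples. We write $a\asymp b$ if $a=O(b)$ and $b=O(a)$.

Let $f:(\R^2,0)\to(\R,0)$ be analytic, $f\not\equiv0$, of multiplicity $m(f)$. We choose coordinates in which $f$ is \textit{mini-regular}: its initial form contains $x^{m(f)}$. We write formulas for $y\geq0$. The half plane $y\leq0$ is always included, with $-y$ in place of $y$.

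Take a rational $h\geq1$ and a real fractional polynomial $\lambda_B(y)$ with exponents in $[1,h)$. The arcs $x=\lambda_B(y)+uy^h+\cdots$, $u\in\R$, form a \df{horn} $B$ of \df{height} $h(B):=h$. Let $\bar B$ be the $u$-line. Write
\begin{equation}\label{initial}
f(\lambda_B(y)+uy^h,y)=I^B_f(u)\,y^{L_f(B)}+\cdots,\qquad I^B_f\not\equiv0.
\end{equation}
If $z_i(y)$ are the complex Newton--Puiseux roots of $f$, then
\begin{equation}\label{L}
\begin{aligned}
L_f(B)&=\textstyle\sum_i\min\{h,\ord(z_i-\lambda_B)\},\\
m(B)&:=\deg I^B_f=\#\{i:\ord(z_i-\lambda_B)\geq h\}.
\end{aligned}
\end{equation}
We call $B$ a \df{bar} of $f$ if $m(B)\geq1$. These correspond to the bars of finite height in \cite{KP}; the notion comes from \cite{KL}. Define the step function
\[
N_f(h):=\sum_{h(B)=h}m(B)^2,\qquad h>1.
\]

Let $F(x,y;t)=f_t(x,y)$ be analytic, $f_0=f$, $f_t(0)=0$, with $t$ in a sufficiently small interval $I$ about $0$. ``For a sequence of $t$'' means for all terms of some sequence $t_k\to0$, $t_k\neq0$.

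\begin{thmI}
Conditions {\rm(a)}, {\rm(b)}, {\rm(c)} below are equivalent.

{\rm(\textbf{a})} $m(f_t)$ and $N_{f_t}$ do not depend on $t$.

{\rm(\textbf{b})} There is a subanalytic homeomorphism $(p,t)\mapsto(\eta_t(p),t)$ of $(\R^2\times I,0\times I)$, bi-analytic off $0\times I$, with $\eta_0=\id$, such that:

\quad{\rm(b.1)} $f_t\circ\eta_t=f$;

\quad{\rm(b.2)} $\eta_t(\alpha(s))$ is analytic in $(s,t)$ for every analytic $\alpha:(\R,0)\to(\R^2,0)$; for every bar $B$ there is $N$ such that $\eta_t(\lambda_B(y)+uy^{h(B)},y)$ is analytic in $(u,y^{1/N},t)$ at $y=0$, wherever $I^B_f(u)\neq0$;

\quad{\rm(b.3)} each $\eta_t$ is contact preserving;

\quad{\rm(b.4)} $\eta_t$ maps each bar $B$ onto a bar $B_t$ of $f_t$, and induces an analytic isomorphism $\bar B\to\bar B_t$.

{\rm(\textbf{c})} For a sequence of $t$ there is a contact preserving $\eta$, depending on $t$ in any way, with $|f_t\circ\eta|\asymp|f|$.
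\end{thmI}

Condition (a) says that no \textit{real root} of any $I^B_f$ splits (\S\ref{bars}). Critical points and non-real roots may split. If critical points do not split, they can be preserved, as in \cite[Theorem I]{KP}:

\begin{add}\label{crit}
Assume {\rm(a)}. Then $\eta_t$ can be chosen to send $c(0)\in\bar B$ to $c(t)\in\bar B_t$, for every $B$ and every real critical point $c(t)$ of $I^{B_t}_{f_t}$ which is continuous in $t$ and of constant multiplicity.
\end{add}

Now put $g:=f\,|\nabla f|^2$ and $g_t:=f_t|\nabla f_t|^2$. Then $g$ is mini-regular, with $m(g)=3m(f)-2$. The generic order of $|\nabla f|$ on a horn $B$ is $\ell(B):=(L_g(B)-L_f(B))/2$.

\begin{defi}
A bar $B$ of $g$ is a \df{critical bar} of $f$ if $I^B_f$ is constant and $I^B_g$ has no real root. There are finitely many. Take an arc $x=\gamma(y)$ in $B$, and define the \df{critical value}
\[
\rho_B(y):=|f(\gamma(y),y)|^{1/L_f(B)}=cy+\cdots,\qquad c>0.
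\]
A change of $\gamma$ changes $f$ by $O(y^{h(B)+\ell(B)})$, hence $\rho_B$ by $O(y^{e(B)})$, where
\[
e(B):=1+h(B)+\ell(B)-L_f(B).
\]
For critical bars $B\neq B'$, let $\CO(B,B')$ be the contact order of an arc of $B$ with an arc of $B'$. Let $T_{BB'}$ be the sum of the terms of $\rho_{B'}\circ\rho_B^{-1}$ of exponent less than
\[
k(B,B'):=\min\{\CO(B,B'),e(B),e(B')\}.
\]
It does not depend on the arcs chosen.
\end{defi}

If $\{g_t\}$ satisfies (a), the critical bars of $f_t$ are the deformations $B_t$ of those of $f$ (\S\ref{proofII}).

\begin{thmII}
Let $n\geq3$. Conditions {\rm(A)}, {\rm(B)}, {\rm(C)} below are equivalent.

{\rm(\textbf{A})} The family $\{g_t\}$ satisfies {\rm(a)}, and for all critical bars $B\neq B'$ the fractional polynomial $T_{B_tB'_t}$ does not depend on $t$.

{\rm(\textbf{B})} There are homeomorphisms $\eta_t$ of $(\R^2,0)$, subanalytic in $(x,y,t)$, such that $f_t\circ\eta_t=f$ and $\eta_t-\id$ has Lipschitz constant $O(|t|)$.

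{\rm(\textbf{C})} Regard $f_t(x,y)$ as a function on $\R^n=\R^2\times\R^{n-2}$. For a sequence of $t$ there is a subanalytic contact preserving $\eta$ of $(\R^n,0)$ with $f_t\circ\eta=f$.
\end{thmII}

\begin{add}\label{lip}
These are also equivalent to {\rm(\textbf{C}$'$)}: for a sequence of $t$ there is a bi-Lipschitz homeomorphism $\eta$ of $(\R^2,0)$, not necessarily subanalytic, with $f_t\circ\eta=f$.
\end{add}

\begin{example}
For $x^4-t^2x^2y^2-y^4$ a critical point splits, so the hypothesis of \cite{KP} fails. But $N_{f_t}\equiv4$, and (b) holds.

The family $x^3-3a^2xy^4+2y^6$, $a>1$, of Henry and Parusi\'nski \cite{HP1,HP2} satisfies (a). Its critical bars in $y>0$ are $x=\pm ay^2+O(y^3)$, with $e=3$, $k=2$ and $T=\big(\frac{a^3-1}{a^3+1}\big)^{\pm1/6}y$. Thus (A) fails.
\end{example}

The remaining results concern any number of variables.

\begin{thmIII}
Let $\eta$ be a subanalytic contact preserving homeomorphism of $(\R^n,0)$. For all but finitely many $\theta\in S^{n-1}$, $\eta$ is bi-Lipschitz on the germ of a conic neighborhood of the half line $\R^+\theta$.
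\end{thmIII}

\begin{cor}\label{stable}
Let $f,\tilde f:(\R^k,0)\to(\R,0)$ be analytic with isolated critical points at $0$, and regard them as functions on $\R^{k+2}$. They are equivalent by a subanalytic contact preserving homeomorphism if and only if they are subanalytically bi-Lipschitz equivalent.
\end{cor}

\begin{thmIV}
Let $n\geq3$, $\kappa>1$, and
\[
F_a(x,y):=x^3-3a^2x|y|^4+2|y|^6,\qquad(x,y)\in\R\times\R^{n-1},\quad a>1.
\]
Let $\eta$ be a homeomorphism of $(\R^n,0)$ such that $\eta^{\pm1}$ carry arcs to arcs and preserve $\min\{\CO,\kappa\}$. If $F_b\circ\eta=F_a$, where $a,b>1$, then $a=b$.
\end{thmIV}

Each $F_a$ is weighted homogeneous with an isolated real singularity, so the family is blow-analytically trivial \cite{FP}. Thus Kuo's local finiteness theorem \cite{Kuo} fails in every dimension $n\geq3$ once contact orders are to be preserved. Mere tangency can be preserved in this family: rotate about the $x$-axis the planar trivialization of \S\ref{fields}, which leaves that axis invariant.

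\begin{rem}
Apart from \cite{KP}, the work closest to Theorem I is that of Koike and Parusi\'nski \cite{KoP1}. They classify individual germs in $\R^2$ up to blow-analytic equivalence by a real tree model, and show that the equivalence can be made contact preserving. So (c), and hence (b), holds whenever the $f_t$ are blow-analytically equivalent. Arc-wise analytic trivializations are constructed in \cite{PP} under Zariski equisingularity, which also restricts the non-real roots. The question of when blow-analytic equivalence preserves contact orders in higher dimensions is raised in \cite{KoP1}.

The linear terms of the $T_{BB'}$ are invariants of the kind found in \cite{HP1,HP2}. Critical bars are real relatives of the gradient canyons of \cite{PT}. Over $\C$, higher terms of critical values are used as bi-Lipschitz invariants in \cite{MPT,Ng}. These papers give necessary conditions. Sufficient ones for real quasihomogeneous polynomials are in \cite{Al}.

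We do not give a criterion for arbitrary families in three or more variables, and we do not claim that the trivialization in (B) is arc-analytic.
\end{rem}

\section{Deformation of Bars.}\label{bars}

Put $d:=m(f)!$. Fix $E\in\frac1d\Z$, larger than $1$ and than $\ord(z-z')$ for all roots $z\neq z'$ of $f$. A bar of height $\geq E$ counts only one root in \eqref{L}, possibly a multiple one, and this root is real.

\begin{flem}
Suppose $m(f_t)=m(f)$ and $N_{f_t}=N_f$ for a sequence of $t$. Then for all $t\in I$ there is a bijection $B\mapsto B_t$ from the bars of $f$ to those of $f_t$, preserving $h$, $m$, $L$ and inclusions. The coefficients of $\lambda_{B_t}$ and of $I^B_t:=I^{B_t}_{f_t}$ are analytic in $t$. The real roots of $I^B_t$ are analytic in $t$, of constant multiplicity. Each real root of $f$ deforms to a real root $\gamma_t(y)$ of $f_t$ of the same multiplicity, analytic in $(y^{1/d},t)$.

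In particular, {\rm(a)} holds.
\end{flem}

\begin{proof}
The terms of $f_t$ of degree $<m(f)$ vanish for $t=t_k$, hence for all $t$. So every $f_t$ is mini-regular, with roots in $\C\{y^{1/d}\}$.

Let $B$ be a bar of height $h\in\frac1d\Z$, of $f$ or of $f_t$. By \eqref{L}, the bars $B'\subset B$ of height $h+1/d$ correspond to the real roots $a$ of $I^B$. If $a$ has multiplicity $\mu$, then
\begin{equation}\label{step}
\lambda_{B'}=\lambda_B+ay^h,\qquad m(B')=\mu,\qquad L(B')=L(B)+\mu/d.
\end{equation}
The bars of intermediate heights have the same $\lambda_{B'}$, and their polynomials are multiples of $u^\mu$. So we need only consider heights in $\frac1d\Z$.

For $h=1$ take $\lambda_{B_t}=0$. Suppose the bars of height $h$ have been deformed. As $\deg I^B_t$ is constant, each real root of $I^B_t$ is near a real root of $I^B_0$. A root of multiplicity $\mu$ gives rise to real roots of multiplicities $\mu_j$ with $\sum\mu_j^2\leq\mu^2$. Equality holds only if it does not split. Since $N_{f_t}(h+1/d)=N_f(h+1/d)$, no real root splits at $t=t_k$, $k$ large. The monic factor of $I^B_t$ belonging to this root has analytic coefficients. It equals $(u-a(t))^\mu$, with $a(t)$ the mean of its roots, for $t=t_k$, hence for all $t$. Now \eqref{step} defines the bars $B'_t$ and shows that $m$ and $L$ are constant. By \eqref{initial}, $I^{B'}_t$ is analytic in $t$.

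We do this for $h\leq E$, shrinking $I$ finitely many times. Let $h(B)=E$, $m(B)=\mu$. For $t=t_k$ the function $N_{f_t}$ is constant on $[E,\infty)$. Hence the $\mu$ roots of $f_t$ counted by $B_t$ stay in one bar at every height; they are equal and real. Apply the Weierstrass Preparation Theorem to $y^{-L(B)}F(\lambda_{B_t}+uy^E,y;t)$, in the variables $(u,y^{1/d},t)$. We get a monic polynomial in $u$ of degree $\mu$. It is a power of a linear one for $t=t_k$, hence for all $t$. This gives $\gamma_t$, whose truncations give all higher bars.
\end{proof}

A set $\{\beta:\CO(\alpha,\beta)\geq h\}$, $h>1$ rational, is a horn $D$ in suitable linear coordinates. The number $L_f(D)$ is the least order of $f$ on its arcs, so it is independent of the coordinates. A contact preserving map permutes these sets.

\begin{lem}\label{orders}
If $\eta$ is contact preserving in $\R^2$ and $|\tilde f\circ\eta|\asymp|f|$, then $L_{\tilde f}(\eta D)=L_f(D)$.
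\end{lem}

\begin{proof}
Put $\tilde D:=\eta D$, $L:=L_f(D)$, $\tilde L:=L_{\tilde f}(\tilde D)$. For $u\in[0,1]$ write
\[
P(u,y):=\eta(\lambda_D(y)+uy^h,y)=(\lambda_{\tilde D}(Y)+UY^h,Y).
\]
For fixed $u$ this traces an arc of $\tilde D$, so $U$ has a limit $\varphi(u)$. The function $\varphi$ is injective, since contact order $h$ is preserved. For each $u$ there is an integer $N$ such that, for $0<y,y'\leq1/N$,
\begin{gather*}
Y(u,y)\geq|P(u,y)|/N,\\
|U(u,y)-U(u,y')|\leq Y(u,y)^{1/N}+Y(u,y')^{1/N}.
\end{gather*}
These conditions are closed in $u$. By Baire's Theorem one $N$ serves on an interval $J$. There $|U-\varphi(u)|\leq Y^{1/N}$, and so $\varphi$ is continuous. Shrink $J$ so that $I^D_f(u)\neq0$ and $I^{\tilde D}_{\tilde f}(\varphi(u))\neq0$ on $J$.

Take $u_0$ inside $J$ and a rational $\eps\in(0,1/N)$. The arcs $u=u_0$ and $u=u_0+y^\eps$ have contact order $h+\eps$, hence so do their images. Along the second arc it follows that $|\varphi(u_0+y^\eps)-\varphi(u_0)|\asymp Y^\eps$. Also $y^L\asymp Y^{\tilde L}$ there. Therefore
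\[
|\varphi(u_0+s)-\varphi(u_0)|\asymp s^{L/\tilde L},\qquad s\to0^+.
\]
If $L>\tilde L$, the right derivative of $\varphi$ vanishes throughout $J$, so $\varphi$ is constant. This is absurd. Thus $L\leq\tilde L$, and equality follows by symmetry.
\end{proof}

The multiplicity $m(f)$ is the least of the numbers $L_f(D)$. By \eqref{L}, $m(B)$ is the left derivative of $L_f$ with respect to the height, along the horns containing $B$. On horns tangent to the $x$-axis this derivative is zero. So (c) implies the hypothesis of the Fundamental Lemma, and (c)$\Rightarrow$(a) is proved. The implication (b)$\Rightarrow$(c) is trivial.

\section{Vector fields.}\label{fields}

We prove (a)$\Rightarrow$(b). Like \cite{FY} and \cite{KP}, we use a shortest vector tangent to the levels of $F$. Ours is shortest for a single logarithmic metric, which makes it meromorphic.

Let $\CB$ be the finite set of bars of height in $\frac1d\Z\cap[1,E]$. Write $y=w^d$, and $(-y)^{1/d}=e^{i\pi/d}w$. The \textit{conjugates} of a series in $w$ are obtained by $w\mapsto\omega w$, $\omega^d=1$.

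For $B\in\CB$, the $\omega$ which fix $\lambda_{B_t}$ for all $t$ multiply $y^{h(B)}$ by the $k$-th roots of unity $\zeta$, for some $k=k_B$. Each $I^B_t(\zeta u)$ is proportional to $I^B_t(u)$. Hence:
\begin{equation}\label{symm}
\parbox{0.85\textwidth}{if $k_B>1$, a root of $I^B_t$ or of $\frac{d}{du}I^B_t$ which has constant multiplicity and vanishes at $t=0$ vanishes for all $t$.}
\end{equation}

For each $B\in\CB$ choose a real constant $c_B\neq0$, not a root of $I^B_0$ or of its derivative. The \df{marks} of $B$ are $c_B$, and also $0$ if $k_B>1$ and $I^B_0(0)\neq0$. Let $\Gamma$ consist of the real roots $\gamma_t$ of $f_t$, and the arcs $\gamma_t=\lambda_{B_t}+cy^{h(B)}$ with $c$ a mark of $B\in\CB$. Let $\CA$ be the set of their conjugates.

\begin{lem}\label{const}
Two distinct members of $\CA$ differ by $w^j\cdot\unit(w,t)$.
\end{lem}

\begin{proof}
A complex truncation at height $h$ has a polynomial $I_t$, given by \eqref{initial}. Read a member of $\CA$ term by term. Each coefficient is either a root of constant multiplicity of the polynomial $I_t$ of the preceding terms, or a conjugate of a mark. In the second case it is not a root at $t=0$, and the series ends.

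Suppose two members agree below $h$ for all $t$, have not ended, and their next coefficients $c$, $c'$ agree at $t=0$. Then both are roots or both are marks. Roots of constant multiplicity cannot separate, and marks are constant. So $c\equiv c'$, and in the case of marks the members are equal. By induction, the first coefficients which differ already differ at $t=0$.
\end{proof}

For $\gamma\in\Gamma$ let $G_\gamma:=\prod(x-\alpha)$, over the distinct conjugates $\alpha$ of $\gamma_t$. This is real analytic in $(x,y,t)$. Let $\CG$ consist of $y$ and the $G_\gamma$. At a generic point, let $\xi=\partial_t+a\,\partial_x+b\,\partial_y$ be the vector which
\begin{equation}\label{min}
\text{minimizes}\quad\sum_{G\in\CG}(\xi G/G)^2\quad\text{subject to}\quad\xi F=0.
\end{equation}
We study $\xi$ in four kinds of charts $(u,v,t)$.

(i) For any bar $B$, of height $h$: $x=\lambda_{B_t}(y)+uy^h$, $y=v^N$, where $d\mid N$ and $Nh\in\Z$. We use it near $(u_0,0,t_0)$, where $I^B_{t_0}(u_0)\neq0$. By Lemma \ref{const}, at most one member of $\CA$ passes through this point. If there is one, it is real, and we translate $u$ so that it becomes $u=0$.

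(ii) For a real root: $x=\gamma_t(y)+uy^E$, $y=v^d$, near $u=v=0$.

(iii) For $B'\subset B$ in $\CB$, of heights $h+1/d$ and $h$: $x=\lambda_{B'_t}(y)+uy^h$, $y=(uv)^d$, near $u=v=0$. Here $1/v$ is the coordinate on $\bar B'$.

(iv) $x=v$, $y=uv$, near $u=v=0$.

In (i)--(iii) only the part where the root of $y$ is non-negative is used. For $B\in\CB$, charts (ii)--(iv) cover neighborhoods of the real roots and of $\infty$ in $\bar B$, and the rest of $\bar B$ is compact. So finitely many compact pieces of charts, with $B\in\CB$, cover a neighborhood of $0$ in $\R^2\times I$. Off the preimage of the $t$-axis, each chart is an analytic isomorphism onto its image.

The \textit{divisor} of a chart is $uv=0$, with $e_1:=u\partial_u$, $e_2:=v\partial_v$. The exception is (i) when no member of $\CA$ passes; there it is $v=0$, and $e_1:=\partial_u$.

\begin{lem}\label{analytic}
In each chart, $F$, $y$ and all $G_\gamma$ are monomials times units, vanishing only on the divisor. In {\rm(i)--(iii)} so is each $x-\alpha$, $\alpha\in\CA$. The field $\xi$ lifts to an analytic field tangent to the divisor.
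\end{lem}

\begin{proof}
In (iv) the first assertion is mini-regularity. In (i) and (ii) the first two follow from the Fundamental Lemma and Lemma \ref{const}.

Consider (iii), where $w=uv$. By Lemma \ref{const}, $\alpha-\lambda_{B'_t}$ is either divisible by $w^{dh+1}$, or equal to $w^j\cdot\unit$ with $j\leq dh$. Accordingly $x-\alpha$ is $uw^{dh}\cdot\unit$ or $w^j\cdot\unit$. Next, $F=y^{L(B)}\Phi(u,w,t)$ with $\Phi(u,0,t)=u^\mu\cdot\unit$. By \eqref{step}, $\Phi$ lies in the ideal $(u,w)^\mu$. So $\Phi(u,uv,t)=u^\mu\cdot\unit$.

We claim the analytic matrix $(e_iG/G)_{i,G}$ has rank $2$ at the center of the chart. If the divisor is $uv=0$, its value there is the matrix of exponents. The exponents of $y$ and $G_\gamma$ are independent if $\gamma$ is chosen as follows: conjugate to $u=0$ in (i) and (ii), in $B'$ in (iii), arbitrary in (iv).

If the divisor is $v=0$, then $y$ gives the column $(0,N)$. We need $G_\gamma=v^j(P(u,t)+O(v))$ with $P_u(u_0,t_0)\neq0$. For $B\in\CB$ the mark $c_B$ gives $P=\unit(t)(u^k-c_B^k)$, $k=k_B$. If $k>1$, then $0$ is a mark or, by \eqref{symm}, a root for all $t$; so $u_0\neq0$. For $B\notin\CB$, the polynomial $I^B_t$ has a single root $a(t)$, and any $\gamma\in\Gamma$ lying in $B$ gives $P=\unit(t)(u-a(t))^i$, $i\geq1$. This proves the claim.

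Write $\xi=\partial_t+a_1e_1+a_2e_2$ in the chart. The sum in \eqref{min} is a quadratic polynomial in $(a_1,a_2)$, with analytic coefficients and positive definite quadratic part. The constraint $\xi F/F=0$ is affine with analytic coefficients, and $e_2F/F\neq0$, as $F$ vanishes on $v=0$. So the minimizer is unique and analytic.
\end{proof}

Let $\eta_t$ be the flow of $\xi$ from level $0$ to level $t$. In each chart it is analytic, and it multiplies each coordinate defining the divisor by a positive unit. So it is a subanalytic homeomorphism, bi-analytic off the $t$-axis, and (b.1) holds.

\smallskip
\textit{Proof of} (b.3). Since the flow can be reversed, it suffices to show that contact orders do not decrease. Let $e:=\CO(\alpha,\beta)\in(1,\infty)$. First let $\alpha,\beta$ be arcs $x=\alpha(y)$, $x=\beta(y)$, not tangent to the $x$-axis. Take $\gamma\in\Gamma$ in their half plane with $q:=\CO(\alpha,\gamma_0)$ maximal. Write $\eta_t(x,y)=(\gamma_t(Y)+X,Y)$. By Lemma \ref{analytic},
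\begin{equation}\label{units}
X=(x-\gamma_0(y))\cdot\unit,\qquad Y=y\cdot\unit
\end{equation}
in each chart. So contact orders with $\gamma$ are preserved. If $q\geq e$, both images have contact order $\geq e$ with $\gamma_t$, and we are done.

Let $q<e$. Take a chart of the finite cover containing $\alpha$. At equal $y$, the chart coordinates of $\alpha$ and $\beta$ differ by $O(y^{e-q})$. In (i) and (ii) this is because $q\geq h$, respectively $q\geq E$. In (iii), $v$ is bounded, so $\ord(\alpha-\lambda_{B'})\leq h+1/d$, and this order is at most $q$. Hence even the ratios of the coordinates are $1+O(y^{e-q})$. By \eqref{units}, $X_\beta/X_\alpha$ and $Y_\beta/Y_\alpha$ are $1+O(y^{e-q})$. The image of $\alpha$ is $X=A(Y)$, a series of order $q$. Therefore $X_\beta-A(Y_\beta)=O(y^e)$, as required.

For arcs tangent to the $x$-axis, interchange $x$ and $y$, use (iv), and take the half axis as $\gamma$.

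\smallskip
\textit{Proof of} (b.4). Every bar contains an arc of $\Gamma$, so $\eta_tB=B_t$. In chart (i), the restriction of $\xi$ to $v=0$ is unchanged if $F$ and each $G$ are replaced in \eqref{min} by their leading terms $v^jP(u,t)$. Near a real root $a(t)$ of $I^B_t$, each $P$ is a power of $u-a(t)$ times a unit. Near $\infty$ it is a power of $1/u$ times a unit. In both cases the exponent is non-zero for some $G_\gamma$. So the last paragraph of the proof of Lemma \ref{analytic} applies to the leading terms at these points too.

Thus $\xi|_{v=0}$ is analytic on $(\bar B\cup\infty)\times I$, and tangent to the roots and to $\infty$. Its flow is the map $\bar B\to\bar B_t$, which proves (b.4). A trajectory starting at a non-root stays in charts (i). This proves the second half of (b.2).

\smallskip
\textit{Proof of the first half of} (b.2). By Cramer's rule for the Lagrange equations of \eqref{min}, $a$ and $b$ are meromorphic in $(x,y,t)$. Write them in lowest terms. Coprime germs remain coprime at nearby points, and $\xi$ is analytic off the $t$-axis. So the denominators have no real zeros off the axis.

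Let $\alpha(s)$ be analytic and non-constant. Each of its halves lifts to a chart. So on each side of $s=0$, $\eta_t(\alpha(s))$ is a convergent series in a fractional power of $|s|$, with coefficients analytic in $t$. Its $j$-th derivative in $t$ at $t=0$ is $(\xi^jx,\xi^jy)(\alpha(s),0)$. This is one meromorphic function of $s$ for both signs. Hence the non-integral powers have zero coefficients, and the two series agree. Theorem I is proved.

\smallskip
\textit{Proof of Addendum \ref{crit}.} Critical points which are roots are already preserved. Add the others, $c(t)$, to the marks; they occur only for $B\in\CB$. In Lemma \ref{const} we need that two conjugates of marks which agree at $t=0$ agree for all $t$. For two critical points this follows from constant multiplicity. For a critical point and the mark $0$ it follows from \eqref{symm}. The mark $c_B$ is not critical. The rest of the proof is unchanged. \qed

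\section{Wings of Arcs.}\label{wings}

Contact order ignores parameterizations, so a contact preserving map may slide points along arcs. The next lemma limits this sliding on a surface which has a curve of tangent directions.

\begin{key}
Let $p(u,r)\in\R^n$, $u\in J$, $0\leq r\leq r_0$, be analytic in $(u,r^{1/d})$, with
\[
|p|=r,\qquad p=r\theta(u)+o(r),\qquad\theta'(u)\neq0.
\]
Let $q(u,r)\neq0$ be continuous for $r>0$, and tend to $0$ with $r$. Let $e>1$. Suppose that along each curve $u=u_0$, and each curve $u=u_0+r^\eps$ with $\eps>0$ rational, $q$ traces an arc having contact order $\geq e$ with the arc traced by $p$.

Then there is $u_0$ such that, for every rational $\eps\in(0,e-1)$,
\[
|q-p|=O(r^{e-\eps})\quad\text{along }u=u_0+r^\eps.
\]
\end{key}

\begin{proof}
Put $\sigma:=|q(u,r)|$. For each $u$ there is an integer $N$ such that
\[
\sigma\leq r_0,\qquad|q(u,r)-p(u,\sigma)|\leq N\sigma^e\qquad\text{for }0<r\leq1/N.
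\]
By Baire's Theorem one $N$ serves on an interval. Take $u_0$ inside it. Along $u=u_0+r^\eps$, the point $q$ is then within $O(\sigma^e)$ of $p(u_0+r^\eps,\sigma)$. By the hypothesis on this curve, it is also within $O(\sigma^e)$ of $p(u_0+\sigma^\eps,\sigma)$. Since $\theta'(u_0)\neq0$, we get $\sigma|r^\eps-\sigma^\eps|=O(\sigma^e)$. Hence $r/\sigma=1+O(\sigma^{e-1-\eps})$, and $|q-p|=O(\sigma^e)+O(|r-\sigma|)=O(r^{e-\eps})$.
\end{proof}

\begin{proof}[Proof of Theorem III]
As $\eta$ preserves tangency, it induces a bijection $\hat\eta$ of $S^{n-1}$. If $p\to0$ and $p/|p|\to\theta$, then $\eta(p)/|\eta(p)|\to\hat\eta(\theta)$. Indeed, by the Curve Selection Lemma, every limit value is attained along an arc tangent to $\theta$. So $\hat\eta$ is a subanalytic homeomorphism.

Let $\Sigma$ be the subanalytic set of those $\theta$ such that for every $s>0$ there are $p,q$ with
\[
|q|\leq|p|<s,\qquad\big|\,p/|p|-\theta\,\big|<s,\qquad|\eta(p)-\eta(q)|<s|p-q|.
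\]
It suffices to show that $\Sigma$ is finite, and to apply this to $\eta^{-1}$ as well.

Suppose $\Sigma$ contains an analytic curve $\theta(u)$, $\theta'\neq0$. Choose $p,q$ as subanalytic functions of $(u,s)$, by definable choice \cite{DM}. We use the Puiseux Theorem with parameters \cite{Paw}: a bounded subanalytic function of $(u,s)$ is, on a smaller $u$-interval and for small $s>0$, an analytic function of $(u,s^{1/d})$ up to $s=0$, for some $d$. Shrinking the interval, we may take $r=|p|$ as parameter in place of $s$. We may also assume that $(\hat\eta\circ\theta)'\neq0$ and that, uniformly in $u$,
\[
|\eta(p)|\asymp r^k,\qquad|p-q|\asymp r^a,\qquad|\eta(p)-\eta(q)|\asymp r^b,\qquad b>a\geq1.
\]
For small $\eps$, the arcs $p(u_0,r)$ and $p(u_0+r^\eps,r)$ have contact order $1+\eps$, while their images have contact order $1+\eps/k$. So $k=1$.

Hence, along each curve in the Key Lemma, $\eta(p)$ and $\eta(q)$ trace arcs of contact order $\geq b$. So do $p$ and $q$. The Key Lemma gives $a\geq b-\eps$ for all small $\eps$, a contradiction.
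\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
Let $\tilde f\circ\eta=f$, with $\eta$ subanalytic and contact preserving. By Theorem III, $\eta$ is bi-Lipschitz near some point $z$ of $0\times\R^2$ close to $0$. Since $f=O(|p-z|^2)$ near $z$, the point $\eta(z)$ is critical for $\tilde f$, so it lies in $0\times\R^2$. Translations along this plane preserve both functions. Thus $p\mapsto\eta(p+z)-\eta(z)$ is a bi-Lipschitz equivalence. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem IV]
The cubic $u^3-3a^2u+2$ has three simple real roots. So the germ $\{F_a\neq0\}$ has four components. Two of them contain halves of the $x$-axis. The other two, $W_a^+$ and $W_a^-$, lie between the sheets of $F_a=0$, and every arc in them is tangent to an arc of $F_a=0$. This property and the sign of $F_a$ distinguish them, so $\eta(W_a^\pm)=W_b^\pm$. On $W^\pm_a$,
\[
0<\pm F_a\leq M_a^\pm|y|^6,\qquad M^\pm_a:=2(a^3\pm1),
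\]
with equality on $x=\mp a|y|^2$.

As $n\geq3$, we can take $p(u,r)$ on $x=-a|y|^2$, with $|p|=r$ and $y/|y|=(\cos u,\sin u,0,\dots,0)$. Write $\eta(p)=(x',y')$, and put $q:=\eta^{-1}(b|y'|^2,y')\in W_a^-$. Since $x'=O(|y'|^2)$, the Key Lemma applies with $e=\min\{2,\kappa\}$. So $|q|/|p|\to1$ along some arc. Along it,
\begin{gather*}
M_a^+|p|^6(1+o(1))=F_b(x',y')\leq M_b^+|y'|^6,\\
M_b^-|y'|^6=|F_a(q)|\leq M_a^-|q|^6.
\end{gather*}
Hence $M_a^+/M_a^-\leq M_b^+/M_b^-$. By symmetry equality holds, and so $a=b$.
\end{proof}

\section{Proof of Theorem II.}\label{proofII}

In this section $d$, $E$, $\CB$, $\Gamma$ and the charts are those of $g$.

Suppose $\{g_t\}$ satisfies (a), and let $B\in\CB$. When $t$ leaves $0$, the generic orders of $f_t$ and $|\nabla f_t|^2$ on $B_t$ cannot increase. Their sum is constant, so both are constant. The degrees of their polynomials \eqref{initial} then cannot decrease, so these are constant too. Hence the critical bars of $f_t$ are the $B_t$ with $B$ critical. All critical $B$ are in $\CB$. The numbers $e$ and $k$ are constant, and $T_{B_tB'_t}$ is analytic in $t$.

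The real roots of $g_t$ are those of $f_t$, multiplicity $\mu$ in $f_t$ giving $3\mu-2$ in $g_t$.

\subsection*{(A) implies (B)}
We work in $y\geq0$, with the arcs of $\Gamma$ lying there.

\textit{Step 1: parameters on the arcs.} For each critical bar $B$ pick $\gamma\in\Gamma$ in $B$, use $\gamma_t$ to define $\rho_{B_t}$, and put
\[
R_\gamma:=\rho_{B_t}^{-1}\circ\rho_B,\qquad e_\gamma:=e(B).
\]
For the other $\gamma\in\Gamma$ put $R_\gamma:=y$, $e_\gamma:=1$. Each $R_\gamma$ is $y\cdot\unit(y^{1/d},t)$, and equals $y$ at $t=0$. Number the arcs so that $e_1\geq e_2\geq\cdots$, and write $\CO_{ij}$ for their contact orders. Condition (A) gives $\ord(R_i-R_j)\geq\min\{\CO_{ij},e_i,e_j\}$.

We choose $Y_j$ among $R_1,\dots,R_j$ so that
\begin{equation}\label{select}
\ord(Y_j-R_j)\geq e_j,\qquad\ord(Y_i-Y_j)\geq\CO_{ij}.
\end{equation}
Suppose the $Y_i$, $i<j$, are chosen. Then $\ord(Y_i-R_j)\geq\min\{\CO_{ij},e_j\}$. If all $\CO_{ij}<e_j$, take $Y_j:=R_j$. Otherwise take $Y_j:=Y_i$, where $i<j$ maximizes $\CO_{ij}$. In this case \eqref{select} holds because $\CO_{i'i}\geq\CO_{i'j}$ for $i'<j$.

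Now every $B\in\CB$ contains some $\gamma\in\Gamma$ with
\begin{equation}\label{approx}
f_t(\gamma_t(Y_\gamma),Y_\gamma)-f(\gamma_0(y),y)=O(y^{h(B)+\ell(B)}).
\end{equation}
For $B$ critical this follows from \eqref{select} and the definition of $e(B)$. If $B$ is a bar of $f$, then $f_x$ has generic order $L_f(B)-h(B)$ on $B$. So $h(B)+\ell(B)\leq L_f(B)$, and each term in \eqref{approx} satisfies the bound. Any other $B$ contains no real root, so it contains a critical bar, for which $h+\ell$ is at least as large.

\smallskip
\textit{Step 2: an approximate trivialization.} Put
\[
V_\gamma:=(\gamma_t(Y_\gamma)-\gamma_0(y),\,Y_\gamma-y),\qquad X_\gamma:=x-\gamma_0(y).
\]
Take the partition of unity $p_\gamma:=X_\gamma^{-2}/\sum_{\gamma'}X_{\gamma'}^{-2}$ used in \cite{KP}, and let
\[
\varphi_t:=\id+\textstyle\sum_\gamma p_\gamma V_\gamma.
\]
This sends $(\gamma_0(y),y)$ to $(\gamma_t(Y_\gamma),Y_\gamma)$, and fixes the $x$-axis pointwise.

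At a given point let $\gamma^*$ minimize $|X_\gamma|$. For $\gamma\neq\gamma^*$ we have $\nabla p_\gamma=O(1/|X_\gamma|)$. By \eqref{select} and Lemma \ref{const},
\[
V_\gamma-V_{\gamma^*}=O(|t|\,|\gamma_0-\gamma^*_0|)=O(|tX_\gamma|).
\]
Also $\partial_yV_\gamma=O(|t|)$ and $\sum\nabla p_\gamma=0$. Hence $D\varphi_t=\id+O(|t|)$, uniformly.

\smallskip
\textit{Step 3: correction.} Take the finite cover by charts at $t=0$. Replace (iv) by $x=\pm v^d$, $y=(uv)^d$, and work on closed quadrants. In each chart the $X_\gamma$ are monomials times units, totally ordered by divisibility. So $\varphi_t$ is analytic in $(u,v,t)$.

The function $f_x^2+f_y^2$ divides $g$, so it is a monomial times a unit. Hence $|\nabla f|=\Lambda\cdot\unit$, where $\Lambda$ is a monomial dividing $f_x$ and $f_y$. Thus $\nu:=\nabla f/|\nabla f|$ is analytic. Let $\Delta$ be the monomial $y^h$, $|u|y^E$, $|u|y^h$, $|x|$ in charts (i), (ii), (iii), (iv) respectively. In every case
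\begin{equation}\label{delta}
\Delta\asymp\delta:=\min_i|x-z_i(y)|,\qquad z_i\text{ the complex roots of }g.
\end{equation}

For $\sigma$ near $0$ put $p':=\varphi_t(p)+\sigma\Delta\nu(p)$. We claim that
\begin{equation}\label{quot}
\frac{f_t(p')-f(p)}{\Delta\Lambda},\qquad\frac{\nabla f_t(p')}{\Lambda},\qquad\frac{\Delta\,D^2f(p)}{\Lambda}
\end{equation}
are analytic in $(u,v,t,\sigma)$. The numerators are analytic and the denominators are monomials. So it suffices to check boundedness, for fixed $(t,\sigma)$, near a generic point of each axis on which $\Delta\Lambda$ vanishes. Such an axis represents a bar $B\in\CB$ or a real root.

On a bar, $\Delta\asymp y^h$ and $\Lambda\asymp y^\ell$. Take $\gamma$ as in \eqref{approx}. By Step 2, $p$ and $p'$ are within $O(y^h)$ of $(\gamma_0(y),y)$ and $(\gamma_t(Y_\gamma),Y_\gamma)$ respectively. On the joining segments, $\nabla f$ and $\nabla f_t$ respectively are $O(y^\ell)$. With \eqref{approx}, this bounds the first two quotients. The Chain Rule in chart (i) gives $D^2f=O(y^{\ell-h})$, which bounds the third.

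Near a point $\neq0$ of a real root of $f$ of multiplicity $\mu$, $\Delta$ is comparable to the distance to the root, and $\Lambda\asymp\Delta^{\mu-1}$. The point $p'$ is within $O(\Delta)$ of the corresponding root of $f_t$, which has multiplicity $\mu$. So the three quotients are bounded, and the claim is proved.

At $t=\sigma=0$ the first quotient vanishes, and its $\sigma$-derivative is the unit $|\nabla f|/\Lambda$. By the Implicit Function Theorem it has a unique small zero $\sigma(u,v,t)=O(|t|)$. Put $\psi:=\sigma\Delta$ and $\eta_t:=\varphi_t+\psi\nu$. By uniqueness and \eqref{delta}, for small $t$ these maps agree on overlaps of charts, and those of the two half planes agree on the $x$-axis. So $\eta_t$ is continuous and subanalytic, and $f_t\circ\eta_t=f$.

By \eqref{quot}, $\nabla f_t(\eta_t(p))=|\nabla f(p)|\,(\nu+O(|t|))$ and $\psi\,D\nu=O(|t|)$. Differentiating $f_t\circ\eta_t=f$ off finitely many arcs, we get
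\[
(\nu+O(|t|))^{\top}\big(\id+O(|t|)+\nu\,(\nabla\psi)^{\top}\big)=\nu^{\top}.
\]
Hence $\nabla\psi=O(|t|)$ and $D\eta_t=\id+O(|t|)$. This proves (B).

Clearly (B) implies (C$'$). It implies (C) by taking $\eta_t\times\id$.

\subsection*{(C) or (C$'$) implies (A)}
Let $\tilde f\circ\eta=f$, where $\tilde f=f_{t_k}$, and write $\tilde g:=g_{t_k}$. Under (C), call $\theta$ \textit{good} if it is not exceptional in Theorem III. Comparing orders along a generic good direction gives $m(\tilde f)=m(f)$. Under (C$'$) this equality is clear. So $\tilde f$ is mini-regular for large $k$.

The next lemma rests on the invariance of the size of the gradient \cite{HP2}, and on horn arguments as in \cite{KoP2,MPT}.

\begin{lem}\label{match}
Under {\rm(C$'$)} there is a bijection $B\mapsto\tilde B$ between the bars of $g$ and of $\tilde g$ of height $>1$. It preserves heights, multiplicities, inclusions, critical bars and the $T_{BB'}$.

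Under {\rm(C)}, let $\theta$ be good, and let $\theta$ and $\hat\eta(\theta)$ have non-zero $y$-coordinates. Then there is such a bijection between the bars of height $>1$ tangent to the projections of $\theta$ and of $\hat\eta(\theta)$ in $\R^2$.
\end{lem}

\begin{proof}
Under (C$'$) we work near $0\in\R^2$. Under (C) we work in small cones about $\theta$ and $\hat\eta(\theta)$, given by confining to intervals the ratios of the coordinates to $y$. As $\eta$ is bi-Lipschitz there, $|\nabla\tilde f|\circ\eta\asymp|\nabla f|$, and so $|\tilde g\circ\eta|\asymp|g|$.

With $z_i$ and $\delta$ as in \eqref{delta}, the factorization of $g$ gives, for small $c$ and $\varrho\leq c|p|$,
\[
\max_{|q-p|\leq\varrho}|g(q)|\asymp\prod_i(|x-z_i(y)|+\varrho).
\]
This is $O(|g(p)|)$ exactly when $\varrho=O(\delta(p))$. Hence $\tilde\delta\circ\eta\asymp\delta$.

For a bar $B$ of height $h>1$, let $\Omega(B,C)$ be the region $|x-\lambda_B(y)|\leq Cy^h$, $y>0$. These germs are connected, and they are disjoint for distinct bars of height $h$. On each of them $\delta=O(|p|^h)$. Conversely, each set $\{\delta\leq C|p|^h\}$ is covered by regions of this kind. So $\eta$ maps $\Omega(B,C)$ into $\Omega(\tilde B,\tilde C)$ for a unique bar $\tilde B$ of height $h$. The same holds for $\eta^{-1}$. Thus $B\mapsto\tilde B$ is a bijection preserving heights and inclusions, hence $\CO(B,B')$.

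Taking the suprema of $|f|$ and $|g|$ on these regions at distance $r$ shows that $L_f$ and $L_g$ are preserved. So are their left derivatives, the multiplicities. Therefore critical bars and the numbers $e$, $k$ correspond.

Let $B_1\neq B_2$ be critical. Take arcs $(\gamma_i(y),y)$ in $B_i$. Under (C), complete both by the same linear functions of $y$ to curves tangent to $\theta$. Let $Y_i(y)\asymp y$ be the absolute values of the $y$-coordinates of their images. Then
\[
Y_1-Y_2=O(y^{\CO(B_1,B_2)}),\qquad\rho_{B_i}(y)=\rho_{\tilde B_i}(Y_i)+O(y^{e(B_i)}).
\]
So $\rho_{B_2}\circ\rho_{B_1}^{-1}$ and $\rho_{\tilde B_2}\circ\rho_{\tilde B_1}^{-1}$ differ by $O(y^{k(B_1,B_2)})$.
\end{proof}

Under (C), these bijections must still be assembled. The real zeros of the initial form of $g$ make up an even number of half lines in $\R^2$, and each bar of height $>1$ is tangent to one of them. The directions in $S^{n-1}$ over such a half line form an open hemisphere of dimension $n-2\geq1$. All these hemispheres have the boundary $S:=S^{n-1}\cap\{x=y=0\}$. Let $Z$ be the union of their closures, and define $\tilde Z$ likewise.

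For good $\theta$, the initial form of $g$ vanishes at $\theta$ if and only if that of $\tilde g$ vanishes at $\hat\eta(\theta)$. Taking the parts of dimension $n-2$ of the two zero sets, we get $\hat\eta(Z)=\tilde Z$. A generic direction in an open hemisphere is good and is sent into an open hemisphere, so Lemma \ref{match} applies to it.

If there are at least four hemispheres, $S$ is the set where $Z$ is not a topological manifold. Then $\hat\eta$ matches the open hemispheres bijectively. If there are two, $Z$ is a sphere, and $\tilde Z$ also has two. Each half line on either side is then matched by Lemma \ref{match} with at least one on the other side. With two on each side, a bijective matching can be selected. If there are none, there are no bars of height $>1$. In all cases we obtain a bijection as in the first part of Lemma \ref{match}. (For bars with different tangents $k=1$, so $T=0$.)

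Thus, under (C) or (C$'$), $m(g_t)=m(g)$ and $N_{g_t}=N_g$ for a sequence of $t$. By the Fundamental Lemma, $\{g_t\}$ satisfies (a). At $t=t_k$, each $T_{B_tB'_t}$ is one of the finitely many fractional polynomials $T$ of $f$. Being analytic in $t$, it is constant. This proves (A), and with it Theorem II and Addendum \ref{lip}. \qed

\end{document}
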